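\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the excited mob theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Excited random walkers are released one after another in a bounded, weakly elliptic, i.i.d.\ cookie environment on $\Z$ with expected drift $\delta$ per site. Amir and Orenshtein proved that the $k$-th walker is transient to the right exactly when $\delta>k$, and has positive speed exactly when $\delta>k+1$. We give a short self-contained proof. The numbers of left jumps solve a monotone recursion, and both thresholds, critical cases included, follow from the first two moments of one step of this recursion. Neither the one-walker criteria nor any result on branching processes is assumed. The argument also yields the 0-1 law and the law of large numbers in stationary ergodic elliptic environments.
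\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model and notation}
Excited random walk goes back to Benjamini and Wilson \cite{BW}. We work with Zerner's one-dimensional version \cite{Z}; see \cite{KZ13} for a survey.

A \emph{cookie environment} is an array $\om\in[0,1]^{\Z\times\N}$, where $\N=\{1,2,\dots\}$. A walker starts at $0$. On its $i$-th visit to $x$ it eats the cookie $\om(x,i)$, and steps to $x+1$ with probability $\om(x,i)$ and to $x-1$ otherwise. The environment has law $P$, and $\PP$ and $\E$ refer to the annealed law, which averages over both environment and walk. The following conditions on $P$ will appear.
\begin{itemize}
\item[(IID)] The stacks $\om(x,\cdot)$, $x\in\Z$, are i.i.d.
\item[(BD)] For some fixed $M\ge1$, a.s.\ $\om(x,i)=\frac12$ for all $x$ and all $i>M$.
\item[(WEL)] Both $\{\om(0,i)>0\ \forall i\}$ and $\{\om(0,i)<1\ \forall i\}$ have positive probability.
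\item[(SE)] The sequence of stacks is stationary and ergodic.
\item[(ELL)] A.s.\ $0<\om(x,i)<1$ for all $x$ and $i$.
\item[(ND)] A.s.\ $\sum_i\om(x,i)=\sum_i(1-\om(x,i))=\infty$ for all $x$.
\end{itemize}
Under (IID) and (BD), the \emph{expected drift per site} is
\[
\delta=\E\sum_{i=1}^M\bigl(2\om(0,i)-1\bigr).
\]

Call the walk just described $X^{(1)}$. If it is transient, it eats finitely many cookies at each site. The uneaten ones form the \emph{leftover environment}, in which a second walker $X^{(2)}$ starts from $0$, and so on. A walker is \emph{recurrent} if it visits every site infinitely often. Such a walker eats all the cookies, and as in \cite{AO} the walkers after it are taken to be simple symmetric random walks.

\subsection{Background and main results}
For one walker and cookies $\om(x,i)\ge\frac12$, Zerner \cite{Z} found the transience threshold $\delta=1$. In that setting he also introduced leftover environments and showed that each transient walker consumes one unit of drift per site. Basdevant and Singh \cite{BS} found the threshold $\delta=2$ for positive speed, and Kosygina and Zerner \cite{KZ08} established both thresholds under (IID), (BD) and (WEL). Amir and Orenshtein \cite{AO} then treated all the walkers. Our aim is to reprove their main result.

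\begin{theorem}[Exact criteria for transience and speed]\label{thm:main}
Assume (IID), (BD) and (WEL), and let $k\ge1$.
\begin{enumerate}
\item Almost surely, $X^{(k)}_t\to+\infty$ if $\delta>k$, $X^{(k)}_t\to-\infty$ if $\delta<-k$, and $X^{(k)}$ is recurrent if $|\delta|\le k$.
\item There is a constant $v_k$ with $X^{(k)}_t/t\to v_k$ a.s. It is positive if $\delta>k+1$, negative if $\delta<-(k+1)$, and zero if $|\delta|\le k+1$.
\end{enumerate}
\end{theorem}

These are Theorems 1.2 and 1.4 in the 2013 preprint of \cite{AO}. (The condition printed in the latter as $k<|\delta|+1$ should read $k+1<|\delta|$, as in the abstract of that preprint.) The first half of our proof uses neither independence nor boundedness, so it also gives the following result of \cite{AO}, whose case $k=1$ is found in \cite{ABO}.

\begin{theorem}[0-1 law and law of large numbers]\label{thm:01}
Assume either (SE), (ELL) and (ND), or (IID), (BD) and (WEL). There is a deterministic $K\in\{0,1,\dots,\infty\}$ such that the walkers $X^{(k)}$ with $k\le K$ are a.s.\ transient, all in the same deterministic direction, and those with $k>K$ are a.s.\ recurrent. For every $k$, the ratio $X^{(k)}_t/t$ converges a.s.\ to a constant.
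\end{theorem}

The law of large numbers is stated in \cite{AO} under (SE) alone, but is derived there from the 0-1 law. We claim it only under the hypotheses of that law.

The criteria have a second formulation in \cite{AO}, in terms of a \emph{mob}. Place $k$ walkers at $0$ in a common environment, and at each time move a leftmost one. Let $Y_t$ be the leftmost position after $t$ moves.

\begin{theorem}[Exact criteria for the mob]\label{thm:mob}
Assume (IID), (BD) and (WEL). The event $\{Y_t\to+\infty\}$ has probability one if $\delta>k$ and zero otherwise. When $\delta>k$, the ratio $Y_t/t$ converges a.s.\ to a constant, which is positive if and only if $\delta>k+1$.
\end{theorem}

The proof in \cite{AO} rests on an exchangeability theorem for mobs, finite modification arguments, the one-walker 0-1 law and law of large numbers, and a regeneration structure. It uses two branching processes with migration, one for each threshold, and takes their properties from limit theorems in the literature, by way of \cite{KZ08}. Already for one walker, \cite{BS} requires an asymptotic analysis of generating functions, and a further branching process theorem in the critical case; see \cite{C} for a recent use of that method. A Lyapunov function approach to the one-walker transience criterion is given in \cite{KOS}.

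We study a single stationary sequence $(D^k_x)_{x\in\Z}$, defined from the environment before any walker has moved. A counting lemma traps the numbers of left jumps between $D^k$ and its finite approximations. With the ergodic theorem, this reduces everything to two questions: is $D^k_0$ finite, and is it integrable? Positive answers come from the fact that the moments of the approximations increase. Negative answers come from one short inequality.

Several ingredients are borrowed. Arrow environments are from Holmes and Salisbury \cite{HS}. For $k=1$, the recursion, its increasing limit and the formula for the speed are in \cite{BS}, following Kesten, Kozlov and Spitzer \cite{KKS}. Its $k$-walker form is used between regeneration times in \cite{AO}. Building a stationary solution by monotone iteration is Loynes' method \cite{L}. The upper bound in Lemma~\ref{lem:count} is a least action principle in the sense of \cite{FLP}, and is related to the exchangeability arguments of \cite{DF,AO} and the subduality of \cite{ABO}. Lemma~\ref{lem:rigid} is a variant of the drift tests for non-ergodicity in \cite{K,SHT}. The contribution here is a way of combining these ideas that makes the heavier tools unnecessary.

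\subsection{Structure of the paper}
Section~\ref{sec:arrows} is deterministic and contains the counting lemma. In Section~\ref{sec:cookies} we describe the walkers in terms of $D^k$ and prove Theorem~\ref{thm:01}. In Section~\ref{sec:criteria} we locate the two thresholds and prove Theorems~\ref{thm:main} and~\ref{thm:mob}. Section~\ref{sec:remarks} collects some remarks.

\section{The combinatorial side: arrows}\label{sec:arrows}

\subsection{Arrow environments and mobs}
An \emph{arrow environment} is an array $a\in\{-1,1\}^{\Z\times\N}$ of left and right arrows. A walker at $x$ follows the first unused arrow of the stack $a(x,\cdot)$. Throughout this section $a$ is fixed and \emph{non-degenerate}: every stack has infinitely many arrows of each kind. A walker that visits a site infinitely often then does the same at both neighbours. So a walker moving alone either tends to $+\infty$, tends to $-\infty$, or is recurrent. We write $X^{(1)},X^{(2)},\dots$ for walkers released from $0$ in turn, each using the arrows that the earlier, transient ones have left.

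\begin{defi}
Start with $k$ walkers at $0$. A \emph{stage} is a configuration reached by finitely many operations of the following two kinds: one walker makes one step; or one walker makes infinitely many steps, tends to $\pm\infty$, and is then regarded as standing at $\pm\infty$. At a given stage, $L_x$ and $R_x$ denote the numbers of left and right arrows used so far at $x$.
\end{defi}

These numbers are finite. Counting the crossings of the edge $\{x,x+1\}$ gives
\begin{equation}\label{eq:flow}
R_x-L_{x+1}=\#\{\text{walkers strictly to the right of }x\}-k\one_{\{x<0\}}.
\end{equation}

\subsection{Counting left jumps}
Let $F_x(m)$ be the number of left arrows preceding the $m$-th right arrow in the stack at $x$, with $F_x(0)=0$ and $F_x(\infty)=\infty$. The function $F_x$ is non-decreasing, is finite at finite arguments, and tends to infinity. For $k\ge0$ and $x\le n$ define
\[
D^k_{n,n}=0,\qquad D^k_{x,n}=F_x\bigl(D^k_{x+1,n}+k\bigr)\quad(x<n).
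\]
By backward induction on $x$, these numbers are non-decreasing in both $n$ and $k$. Hence $D^k_x=\lim_{n\to\infty}D^k_{x,n}$ exists in $\{0,1,\dots,\infty\}$, is non-decreasing in $k$, and satisfies
\begin{equation}\label{eq:rec}
D^k_x=F_x\bigl(D^k_{x+1}+k\bigr),\qquad x\in\Z.
\end{equation}
In particular $D^k_x$ is finite either for all $x$ or for none. Note that $D^0\equiv0$, and that $D^k_x$ depends only on the stacks at $x,x+1,\dots$

\begin{lemma}[Counting lemma]\label{lem:count}
The following hold at every stage of a system of $k$ walkers.
\begin{enumerate}
\item[(a)] $L_x\le D^k_x$ for all $x\in\Z$.
\item[(b)] If at least $j$ walkers stand in $[n,+\infty]$, then $L_x\ge D^j_{x,n}$ for $0\le x\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The inequalities hold initially and pass to limits, so it suffices to show that one step preserves them. Suppose a walker is about to jump left from $x$, where $D^k_x<\infty$. At most $k-1$ walkers are to its right, so \eqref{eq:flow} gives
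\[
R_x\le L_{x+1}+k-1<D^k_{x+1}+k .
\]
The arrow it is about to use therefore precedes the $(D^k_{x+1}+k)$-th right arrow at $x$. By \eqref{eq:rec}, exactly $D^k_x$ left arrows do so. Thus $L_x\le D^k_x$ after the jump as well.

(b) The used arrows form an initial segment of each stack, so $L_x\ge F_x(R_x)$. For $0\le x<n$, \eqref{eq:flow} gives $R_x\ge L_{x+1}+j$, whence $L_x\ge F_x(L_{x+1}+j)$. Now use backward induction, starting from $L_n\ge0$.
\end{proof}

\begin{cor}\label{cor:trans}
If $D^k_y=0$ for some $y\le0$, then $X^{(1)},\dots,X^{(k)}$ all tend to $+\infty$. Whenever they all tend to $+\infty$, their total number of left jumps from each $x\ge0$ equals $D^k_x$, which is therefore finite.
\end{cor}

\begin{proof}
If $D^k_y=0$, then all the $D^k_x$ are finite. Release the $k$ walkers in turn. By (a), each one never passes below $y$ and is not recurrent, so it tends to $+\infty$. For the second claim, apply (a) and (b) at the stage where all $k$ walkers are at $+\infty$, and let $n\to\infty$.
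\end{proof}

\section{The probabilistic side: cookies}\label{sec:cookies}

In this section $P$ satisfies the hypotheses of Theorem~\ref{thm:01}. Set $a(x,i)=1$ if $U(x,i)<\om(x,i)$ and $a(x,i)=-1$ otherwise, where the $U(x,i)$ are i.i.d.\ uniform on $[0,1]$ and independent of $\om$. Given $\om$ and the steps made so far, the unused arrows are independent and keep their original laws. By martingale convergence this remains true after a walker has escaped to infinity. So the walkers driven by $a$ have the joint law described in the introduction.

The environment $a$ is a.s.\ non-degenerate, by the Borel--Cantelli lemma. Its stacks form a stationary ergodic sequence, because the product of an ergodic system with an i.i.d.\ one is ergodic. We use the ergodic theorem for non-negative variables, allowing an infinite mean.

\begin{lemma}\label{lem:zeros}
For each $k$, the probability $\PP(D^k_0<\infty)$ is $0$ or $1$. If it is $1$, then a.s.\ $D^k_y=0$ for some $y\le0$, and $\rho(n)=\min\{x>n:D^k_x=0\}$ satisfies $\rho(n)/n\to1$ as $n\to\infty$.
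\end{lemma}

\begin{proof}
The event $\{D^k_0<\infty\}$ is shift invariant, which gives the first claim. If it has probability one, choose $v$ with $\PP(D^k_1=v)>0$. When $D^k_1=v$ and the first $v+k$ arrows at $0$ point right, \eqref{eq:rec} gives $D^k_0=0$. Hence
\[
\PP(D^k_0=0)\ge\E\Bigl[\PP(D^k_1=v\mid\om)\prod_{i=1}^{v+k}\om(0,i)\Bigr]>0 .
\]
Indeed, under (ELL) the product is a.s.\ positive, while under (IID) and (WEL) it has positive mean and is independent of the other factor. By the ergodic theorem the zeros of $D^k$ have a positive density on each half-line, and the remaining claims follow.
\end{proof}

Put $K=\sup\{k\ge0:D^k_0<\infty\text{ a.s.}\}$. A bar will indicate a quantity computed from the reflected environment $\bar a(x,i)=-a(-x,i)$, which satisfies the same hypotheses. By Lemma~\ref{lem:zeros} and Corollary~\ref{cor:trans}, a.s.\ $X^{(k)}_t\to+\infty$ for $1\le k\le K$. In the same way $X^{(k)}_t\to-\infty$ for $1\le k\le\bar K$. Looking at $X^{(1)}$, we see that $K=0$ or $\bar K=0$. For $1\le k\le K+1$ set
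\[
\mu_k=\E\bigl[D^k_0-D^{k-1}_0\bigr]\in[0,\infty].
\]

\begin{prop}\label{prop:walk}
Suppose that $\bar K=0$. For $1\le k\le K$, a.s.\ $X^{(k)}_t\to+\infty$ and $X^{(k)}_t/t\to1/(1+2\mu_k)$. For $k>K$, a.s.\ $X^{(k)}$ is recurrent and $X^{(k)}_t/t\to0$.
\end{prop}

\begin{proof}
It is enough to treat $k\le K+1$, since once $X^{(K+1)}$ is known to be recurrent, the later walkers are simple random walks. Write $X=X^{(k)}$. Let $L_x(t)$ and $R_x(t)$ refer to the stage at which the first $k-1$ walkers are at $+\infty$ and $X$ has made $t$ steps. By Corollary~\ref{cor:trans}, $L_x(0)=D^{k-1}_x$ for $x\ge0$. Counting the steps of $X$,
\begin{equation}\label{eq:time}
t=X_t+2\sum_{x\in\Z}\bigl(L_x(t)-L_x(0)\bigr).
\end{equation}

\emph{Upper bound on the speed.} Fix $m\ge1$. Lemma~\ref{lem:count}(b) gives $L_x(t)\ge D^k_{x,x+m}$ for $0\le x\le X_t-m$, so
\[
t\ge X_t+2\sum_{x=0}^{X_t-m}\bigl(D^k_{x,x+m}-D^{k-1}_x\bigr)^+ .
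\]
By the ergodic theorem, $\liminf t/X_t\ge1+2\E(D^k_{0,m}-D^{k-1}_0)^+$ along any sequence of times on which $X_t\to+\infty$. Letting $m\to\infty$ and using monotone convergence, we get
\begin{equation}\label{eq:upper}
\limsup_{t\to\infty}\frac{X_t}{t}\le\frac1{1+2\mu_k}.
\end{equation}

\emph{The case $k\le K$.} We already know that $X_t\to+\infty$. By Lemma~\ref{lem:count}(a), $X$ never jumps left from a zero of $D^k$. So at a time $t$ with $X_t\ge0$ it has not yet reached $\rho(X_t)$. Then \eqref{eq:time} and Lemma~\ref{lem:count}(a) give
\[
t\le X_t+2B+2\sum_{x=0}^{\rho(X_t)}\bigl(D^k_x-D^{k-1}_x\bigr),
\]
where $B<\infty$ is the total number of steps that $X$ makes from negative sites. Since $\rho(X_t)/X_t\to1$, the ergodic theorem yields $\limsup t/X_t\le1+2\mu_k$. Together with \eqref{eq:upper}, this identifies the speed.

\emph{The case $k=K+1$.} Now $D^k_0=\infty$ a.s. So $X$ does not tend to $+\infty$, by Corollary~\ref{cor:trans}, and $\limsup X_t/t\le0$, by \eqref{eq:upper}. For the other direction, apply Lemma~\ref{lem:count}(b) with $j=1$ in the reflected environment. It gives
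\[
R_{-x}(t)\ge\bar D^1_{x,x+m}\qquad\text{for }0\le x\le -X_t-m .
\]
As $\bar K=0$, we have $\bar D^1_{0,m}\uparrow\infty$ a.s. If $X$ tended to $-\infty$, then $R_0(t)$ would be bounded, contradicting the case $x=0$ for large $m$. Thus $X$ is recurrent. Moreover,
\[
t\ge\sum_{x\le0}\bigl(R_x(t)-R_x(0)\bigr)\ge\sum_{x=0}^{-X_t-m}\bar D^1_{x,x+m}-\sum_{x\le0}R_x(0),
\]
and the last sum is finite because the earlier walkers tend to $+\infty$. Hence $\liminf t/|X_t|\ge\E\bar D^1_{0,m}$ along any sequence of times on which $X_t\to-\infty$. Letting $m\to\infty$ gives $\liminf X_t/t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:01}]
After reflecting if necessary, $\bar K=0$, and Proposition~\ref{prop:walk} applies.
\end{proof}

\section{Exact criteria for transience and speed}\label{sec:criteria}

From now on we assume (IID), (BD) and (WEL). The two thresholds come from the next statement.

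\begin{prop}\label{prop:thresholds}
Let $k\ge1$. Then $D^k_0<\infty$ a.s.\ if and only if $\delta>k$, and $\E D^k_0<\infty$ if and only if $\delta>k+1$.
\end{prop}

The ``only if'' parts rely on the following lemma, in which the variables need not be integrable.

\begin{lemma}\label{lem:rigid}
Let $W$ and $W'$ be finite non-negative random variables with the same law. If $\E[W'\mid W]\ge W$ and $\E(\sqrt{W'}-\sqrt W)^2<\infty$, then $W'=W$ a.s.
\end{lemma}

\begin{proof}
Put $\Delta=W'-W$. For $N\ge1$,
\[
\frac{N^2}{N+W}-\frac{N^2}{N+W'}=\frac{N^2\Delta}{(N+W)^2}-Q_N,
\qquad Q_N:=\frac{N^2\Delta^2}{(N+W)^2(N+W')}.
\]
Since $(N+W)^2(N+W')\ge N^2(N+W+W')$, we have
\[
0\le Q_N\le\frac{\Delta^2}{N+W+W'}\le2\bigl(\sqrt{W'}-\sqrt W\bigr)^2 .
\]
So $Q_N$ is integrable, and $\E Q_N\to0$ by dominated convergence. The left side of the first identity is bounded and has mean zero. Therefore
\[
\E Q_N=\E\Bigl[\Bigl(\frac{N}{N+W}\Bigr)^2\,\E[\Delta\mid W]\Bigr],
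\]
which is non-decreasing in $N$ because $\E[\Delta\mid W]\ge0$. It follows that $\E Q_1=0$, that is, $\Delta=0$ a.s.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:thresholds}]
We drop the superscript $k$, and put $\theta=\delta-k$ and $\xi_v=F_0(v+k)-v$ for integers $v\ge0$. The family $(\xi_v)$ is independent of the stacks at positive sites.

\emph{Two moments.} Let $S$ be the number of left arrows among the first $M$ arrows at $0$, so that $2\E S=M-\delta$. The later arrows are fair coins independent of $S$. Thus for $m\ge M$, given $S$, the variable $F_0(m)-S$ is a sum of $m-M+S$ independent geometric variables of mean $1$ and variance $2$. Consequently $F_0(m)$ has mean $m-\delta$ and variance $2m+\text{const}$. So there is a real constant $c$ with
\begin{equation}\label{eq:moments}
\E\xi_v=-\theta,\qquad \E\xi_v^2=2v+c\qquad(v\ge M).
\end{equation}
The finitely many remaining $\xi_v$ are square integrable, as $F_0$ is monotone. Hence for some $C>0$ and all $v\ge0$,
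\begin{gather}
\E\xi_v\le-\theta+C\one_{\{v<M\}},\qquad \E\xi_v^2\le C(1+v),\label{eq:b1}\\
\E(v+\xi_v)^2\le v^2-2(\theta-1)v+C.\label{eq:b2}
\end{gather}

\emph{Sufficiency.} Let $V_n=D_{1,n+1}$, so that $V_0=0$ and $V_n\uparrow D_1$. The variable $V_n$ is independent of $(\xi_v)$, and $V_n+\xi_{V_n}=D_{0,n+1}$ has the law of $V_{n+1}$. By \eqref{eq:b2} and induction, each $V_n$ is square integrable. Since $V_n\le V_{n+1}$, \eqref{eq:b1} and \eqref{eq:b2} give
\begin{align*}
0&\le\E V_{n+1}-\E V_n\le-\theta+C\,\PP(V_n<M),\\
0&\le\E V_{n+1}^2-\E V_n^2\le-2(\theta-1)\E V_n+C.
\end{align*}
Let $n\to\infty$. If $\theta>0$, the first line gives $\PP(D_1<M)\ge\theta/C$, so $D_1<\infty$ a.s.\ by Lemma~\ref{lem:zeros}. If $\theta>1$, the second gives $\E D_1\le C/(2\theta-2)$.

\emph{Necessity.} Suppose that $D_0<\infty$ a.s. Put $V=D_1$ and $V'=D_0=V+\xi_V$. These have the same law, and $V$ is independent of $(\xi_v)$. By (WEL), the stack at $0$ begins with any prescribed number of left arrows with positive probability. So the conditional law of $V'$ given $V$ has unbounded support, and $f(V')=f(V)$ cannot hold a.s.\ for any $f$ tending to infinity. In view of Lemma~\ref{lem:rigid}, there is therefore no non-negative $f$ tending to infinity such that
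\begin{equation}\label{eq:test}
\E f(v+\xi_v)\ge f(v)\ \text{ for all }v\ge0
\quad\text{and}\quad
\E\bigl(\sqrt{f(V')}-\sqrt{f(V)}\bigr)^2<\infty .
\end{equation}
Observe that the first condition is automatic at any $v$ where $f$ attains its minimum.

If $\theta\le0$, take $f(v)=\max\{v,M\}$. For $v>M$ we have $\E f(v+\xi_v)\ge v-\theta\ge f(v)$. Also, by \eqref{eq:b1},
\[
\E\bigl(\sqrt{f(V')}-\sqrt{f(V)}\bigr)^2\le\E\frac{\xi_V^2}{f(V)}\le2C.
\]
So \eqref{eq:test} holds, a contradiction. Hence $\theta>0$.

If $0<\theta\le1$ and $\E V<\infty$, choose $A\ge M$ with $2\theta A+c\ge0$, and take $f(v)=\max\{|v-A|,A\}^2$. This function is minimal on $[0,2A]$. For $v>2A$, \eqref{eq:moments} gives
\[
\E f(v+\xi_v)\ge\E(v-A+\xi_v)^2=f(v)+2(1-\theta)v+2\theta A+c\ge f(v).
\]
As $\sqrt f$ is $1$-Lipschitz, the second expectation in \eqref{eq:test} is at most $\E\xi_V^2\le C(1+\E V)<\infty$. This is again a contradiction. So $\E D_0<\infty$ forces $\theta>1$.
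\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Reflection changes the sign of $\delta$, so we may assume $\delta\ge0$. By Proposition~\ref{prop:thresholds}, $\bar K=0$, and $k\le K$ exactly when $\delta>k$. Proposition~\ref{prop:walk} now gives part (1), the existence of $v_k$, and $v_k=0$ for $\delta\le k$.

If $\delta>k$, then $\E D^{k-1}_0<\infty$, by Proposition~\ref{prop:thresholds} when $k\ge2$ and trivially when $k=1$. Hence
\[
v_k=\frac1{1+2\,\E D^k_0-2\,\E D^{k-1}_0}.
\]
This is positive if and only if $\E D^k_0<\infty$, that is, if and only if $\delta>k+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mob}]
Let $L_x(t)$ refer to the mob after $t$ moves. If $Y_t\to+\infty$, then $L_0(t)$ is bounded, and Lemma~\ref{lem:count}(b) gives $D^k_0<\infty$. This has probability zero when $\delta\le k$.

Let $\delta>k$, and pick $y\le0$ with $D^k_y=0$. By Lemma~\ref{lem:count}(a) and \eqref{eq:flow}, no walker passes below $y$, and finitely many arrows are used at each site. Since the move at time $t$ is made from $Y_t$, it follows that $Y_t\to+\infty$.

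At a time $t$ with $Y_t\ge0$, no move has yet been made from $\rho(Y_t)$. Otherwise all the walkers would once have been at or beyond this zero of $D^k$, and none could have come back. So the sum $\Sigma_t$ of their positions lies between $kY_t$ and $k\rho(Y_t)$. We have $t=\Sigma_t+2\sum_xL_x(t)$, and for every $m$ Lemma~\ref{lem:count} gives
\[
\sum_{x=0}^{Y_t-m}D^k_{x,x+m}\le\sum_{x\in\Z}L_x(t)\le\sum_{x=y}^{\rho(Y_t)}D^k_x .
\]
Divide by $Y_t$, apply the ergodic theorem, and let $m\to\infty$. We obtain $t/Y_t\to k+2\,\E D^k_0$, which is finite if and only if $\delta>k+1$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{enumerate}
\item The formulas above show that, for $\delta>k+1$, the reciprocal of the speed of the mob is $\sum_{j\le k}1/v_j$. This identity is due to \cite{AO}.

\item The stationary ergodic environments with positive speed constructed in \cite{AO} can also be read off from $D$. Let $\delta>k$, and at every $x\in\Z$ remove the first $D^{k-1}_x+D^{k-1}_{x+1}+k-1$ arrows. By \eqref{eq:rec}, exactly $D^{k-1}_x$ of them point left. The remaining environment is a shift-equivariant function of $a$, so it is stationary and ergodic. Release one walker $X$ in it from $0$, and count the removed arrows as used. Then $L_x\le D^k_x$ initially, and
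\[
R_x-L_{x+1}=k-1+\one_{\{X_t>x\}}-\one_{\{x<0\}}.
\]
With this in place of \eqref{eq:flow}, the proofs of Lemma~\ref{lem:count}(a), and of (b) with $j=k$, are unchanged. Hence $X$ is transient to the right, and the first two steps in the proof of Proposition~\ref{prop:walk} show that its speed is $v_k$.

\item It is asked in \cite{AO} whether, in stationary ergodic elliptic environments, $v_k=0$ implies $v_{k+1}=0$. Under (ND), Proposition~\ref{prop:walk} turns this into a question about the recursion \eqref{eq:rec} alone: for $1\le k<K$, does $\mu_k=\infty$ imply $\mu_{k+1}=\infty$? We do not settle it here.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABO} G.~Amir, N.~Berger and T.~Orenshtein, Zero-one law for directional transience of one dimensional excited random walks, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016), 47--57.

\bibitem{AO} G.~Amir and T.~Orenshtein, Excited mob, \emph{Stochastic Process. Appl.} 126 (2016), 439--469. Preprint arXiv:1307.6052 (2013).

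\bibitem{BS} A.-L.~Basdevant and A.~Singh, On the speed of a cookie random walk, \emph{Probab. Theory Related Fields} 141 (2008), 625--645.

\bibitem{BW} I.~Benjamini and D.~B.~Wilson, Excited random walk, \emph{Electron. Commun. Probab.} 8 (2003), 86--92.

\bibitem{C} P.~Carper, A branching process with geometric emigration and the ``have your cookie and eat it'' random walk, arXiv:2609.06311 (2026).

\bibitem{DF} P.~Diaconis and W.~Fulton, A growth model, a game, an algebra, Lagrange inversion, and characteristic classes, \emph{Rend. Sem. Mat. Univ. Politec. Torino} 49 (1991), 95--119.

\bibitem{FLP} A.~Fey, L.~Levine and Y.~Peres, Growth rates and explosions in sandpiles, \emph{J. Stat. Phys.} 138 (2010), 143--159.

\bibitem{HS} M.~Holmes and T.~S.~Salisbury, A combinatorial result with applications to self-interacting random walks, \emph{J. Combin. Theory Ser. A} 119 (2012), 460--475.

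\bibitem{K} M.~Kaplan, A sufficient condition for nonergodicity of a Markov chain, \emph{IEEE Trans. Inform. Theory} 25 (1979), 470--471.

\bibitem{KKS} H.~Kesten, M.~V.~Kozlov and F.~Spitzer, A limit law for random walk in a random environment, \emph{Compositio Math.} 30 (1975), 145--168.

\bibitem{KZ08} E.~Kosygina and M.~P.~W.~Zerner, Positively and negatively excited random walks on integers, with branching processes, \emph{Electron. J. Probab.} 13 (2008), 1952--1979.

\bibitem{KZ13} E.~Kosygina and M.~P.~W.~Zerner, Excited random walks: results, methods, open problems, \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 8 (2013), 105--157.

\bibitem{KOS} G.~Kozma, T.~Orenshtein and I.~Shinkar, Excited random walk with periodic cookies, arXiv:1311.7439.

\bibitem{L} R.~M.~Loynes, The stability of a queue with non-independent inter-arrival and service times, \emph{Proc. Cambridge Philos. Soc.} 58 (1962), 497--520.

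\bibitem{SHT} L.~I.~Sennott, P.~A.~Humblet and R.~L.~Tweedie, Mean drifts and the non-ergodicity of Markov chains, \emph{Oper. Res.} 31 (1983), 783--789.

\bibitem{Z} M.~P.~W.~Zerner, Multi-excited random walks on integers, \emph{Probab. Theory Related Fields} 133 (2005), 98--122.

\end{thebibliography}

\end{document}
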